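\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Lb}{\bar\Lambda}
\newcommand{\pF}{p_{_F}}
\newcommand{\sect}[1]{\bigskip\noindent{\bf\large #1}\par\nopagebreak\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Dependence of $|V_{ub}/V_{cb}|$ on Fermi momentum $\pF$\\
from Lorentz invariance and heavy quark sum rules\\}
\vspace{1.0cm}
{\bf Abstract}
\end{center}

The extraction of $|V_{ub}/V_{cb}|$ from the lepton end-point spectrum needs the whole momentum distribution of the $b$-quark, while the heavy quark expansion supplies only a few moments. We show, in the heavy quark limit and at zeroth order in $\alpha_s$, that three moments are enough when the non-negative number $\kappa=3\Lb\rho_D^3/(2\mu_\pi^4)-1$ is small. Fitted parameters give $\kappa\simeq-0.1\pm0.2$. For $\kappa=0$ we prove that the covariant derivatives and the Lorentz generators close into the algebra $so(3,2)$, which fixes their matrix elements in every dimension. We obtain the leading shape function, the four tree-level subleading ones, and the end-point width through order $1/m_b$ in closed form as functions of $\Lb$ and $\pF$. For $\kappa>0$ we prove an explicit bound of order $\sqrt\kappa$ on the deviation of the leading term, with the pion mass as the only further input. For $E_l>2.3$ GeV, $\Lb=0.68$ GeV, $\pF=0.555$ GeV and $\kappa\le0.1$, the leading shape function can shift $|V_{ub}/V_{cb}|$ only between $-6.0\%$ and $+7.3\%$. Positivity with the same three moments allows $-12\%$ to $+35\%$.

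\pagebreak

\sect{1. Introduction}

The ratio $|V_{ub}/V_{cb}|$ fixes one side of the unitarity triangle. In inclusive semileptonic $B$-decay it is measured where the $b\to c$ background is small, for instance near the end-point of the lepton energy spectrum. The width in this region depends strongly on the Fermi motion of the $b$-quark.

The ACCMM model \cite{accmm} describes this motion by a Gaussian of width $\pF$. Hwang, Kim and Namgung \cite{hkn} estimated $\pF=0.54$ GeV with a Gaussian trial function in a relativistic quark model. They also found that $|V_{ub}/V_{cb}|^2$ grows by a factor 1.81 when $\pF$ is raised from 0.3 to 0.5 GeV. Both results rest on the assumed form of the distribution.

In QCD the Gaussian is replaced by the shape function $S(\omega)$, $\omega\ge0$ \cite{shape}. At zeroth order in $\alpha_s$ it is a probability density with
\begin{equation}
\langle\omega\rangle=\Lb,\qquad
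\langle(\omega-\Lb)^2\rangle=\frac{\mu_\pi^2}{3},\qquad
\langle(\omega-\Lb)^3\rangle=\frac{\rho_D^3}{3}.
\label{mom}
\end{equation}
We define the Fermi momentum by $\mu_\pi^2=\frac32\pF^2$, which is the relation between $\langle{\bf p}^2\rangle$ and $\pF$ for the Gaussian. At order $1/m_b$ four more functions $s,t,u,v$ enter, and their effect is large at the end-point \cite{sub,bnp}.

The perturbative part of the calculation has now reached third order \cite{n3lo}, but the shape functions have not been calculated. They are represented by trial forms with the correct low moments \cite{blnp,ggou}, the Gamma distribution being a common choice \cite{kn}, or by flexible bases to be fitted to data \cite{flex}. A lattice method for the leading function is being developed \cite{lamet}.

The parameters in (\ref{mom}) also appear in the small velocity sum rules \cite{sv,ural}. It is an immediate and known consequence of these sum rules that
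\begin{equation}
\kappa\equiv\frac{3\Lb\rho_D^3}{2\mu_\pi^4}-1\ \ge\ 0,
\label{kappa}
\end{equation}
with equality when they are saturated at a single excitation energy. Chow and Pirjol \cite{cp} obtained such sum rules from commutators of operators acting on the light degrees of freedom. Le Yaouanc, Oliver and Raynal \cite{lor} used the Lorentz group to constrain the Isgur--Wise function, and fixed it in the BPS limit $\mu_\pi^2=\mu_G^2$ of Uraltsev \cite{bps}. Matrix elements of higher dimension are at present estimated by dropping the higher states from every intermediate sum \cite{llsa,fmpv}.

We show that for $\kappa=0$ nothing has to be dropped, because Lorentz invariance then generates all the higher states and fixes all their matrix elements. We also show that the leading shape function stays under control when $\kappa$ is small but not zero. To our knowledge neither result has appeared before. In section 2 we state the results and their consequences for $|V_{ub}/V_{cb}|$. We derive them in section 3 for $\kappa=0$ and in section 4 for $\kappa>0$. The conclusion is given in section 5.

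\sect{2. Dependence of $|V_{ub}/V_{cb}|$ on the Fermi momentum $\pF$}

Let $\delta=M_B-2E_0$, with $\delta$ of order $\Lb$. The tree-level width for $E_l>E_0$ is
\begin{align}
\widetilde\Gamma&=\frac{G_F^2|V_{ub}|^2m_b^4}{96\pi^3}\Bigl(R_0+\frac{R_1}{m_b}+\cdots\Bigr),
\qquad R_0=\int_0^\delta d\omega\,(\delta-\omega)\,S,
\nonumber\\
R_1&=\int_0^\delta d\omega\,(\delta-\omega)\,\bigl[5(\Lb-\omega)S+s+t+3u-3v\bigr].
\label{width}
\end{align}
This follows from the hadronic tensor of Ref.~\cite{bnp}, as we recall in the Appendix. The total $b\to c$ width feels the Fermi motion only at order $1/m_b^2$. For given quark masses and a given measured end-point fraction we therefore have
\begin{equation}
|V_{ub}/V_{cb}|\ \propto\ (R_0+R_1/m_b)^{-1/2}.
\end{equation}
We use the notation
\begin{equation}
\epsilon=2\theta=\frac{\pF^2}{\Lb},\qquad
a=\frac{\Lb}{\theta}=\frac{2\Lb^2}{\pF^2},\qquad
x_0=\frac{\delta}{\theta},
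\label{par}
\end{equation}
and
\begin{equation}
\gamma(x)=\frac{x^{a-1}e^{-x}}{\Gamma(a)},\qquad
\Phi(x)=\int_0^x\gamma,\qquad g(x)=\frac{x\gamma(x)}{a}.
\end{equation}
The assumptions behind the following two results are those of the sum rules, and are listed at the beginning of section 3.

\medskip
\noindent{\bf (A)} {\it If $\kappa=0$, every forward matrix element $\langle B|\bar h\,\Gamma\,iD^{\mu_1}\cdots iD^{\mu_n}h|B\rangle$ of the static field $h$ is determined by $\Lb$ and $\pF$. One has $a\ge2$, and the shape functions are}
\begin{align}
S&=\frac1\theta\,\gamma(\omega/\theta),\qquad
t=-\frac2a\,(\Lb-\omega)S,\qquad v=2\theta^2S',
\nonumber\\
u&=-2a\theta^2S'+\frac{2\theta^2}{3a}\,(\omega^2S)''',\qquad
s=-\frac{(a-2)\theta}{4a}\,(\omega^2S)''.
\label{sf}
\end{align}
{\it The end-point width is given by}
\begin{align}
R_0&=\theta F,\qquad F\equiv(x_0-a)\,\Phi(x_0)+a\,g(x_0),
\label{R0}\\
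R_1&=-\theta^2\Bigl[(a+8)\,\Phi(x_0)+\Bigl(3a-4+\frac{a+6}{4}\,x_0\Bigr)g(x_0)\Bigr].
\label{R1}
\end{align}

\noindent{\bf (B)} {\it For any $\kappa\ge0$, let $\Delta$ be the excitation gap above the ground state doublet, and put}
\begin{equation}
d_*=\frac{\epsilon\kappa\,(\epsilon-\Delta)}{\Delta\,(\epsilon-\Delta+\epsilon\kappa)}\ \le\ \frac{\epsilon\kappa}{\Delta},
\label{dstar}
\end{equation}
{\it with $d_*=0$ for $\kappa=0$. Then}
\begin{equation}
\Bigl|\frac{R_0}{\theta F}-1\Bigr|\le\frac{a}{2x_0}\Bigl[1+(a-x_0)\frac{1-\Phi(x_0)}{x_0\gamma(x_0)}\Bigr]\sqrt{d_*}.
\label{gen}
\end{equation}
{\it At $a=x_0=3$ the stronger bound}
\begin{equation}
\Bigl|\frac{R_0}{\theta F}-1\Bigr|\le0.09\,\sqrt{(7+2\kappa)\,d_*}
\label{spec}
\end{equation}
{\it holds.} In QCD the gap is set by the $B\pi$ threshold, $\Delta=m_\pi$.
\medskip

Let us see where the data lie. The kinetic scheme fit of Ref.~\cite{fg} gives $m_b=4.573(12)$ GeV, $\mu_\pi^2=0.454(43)$ GeV$^2$ and $\rho_D^3=0.176(19)$ GeV$^3$. From the spin-averaged mass $\overline M_B$ we get $\Lb=\overline M_B-m_b-\mu_\pi^2/2m_b=0.69$ GeV. Adding the errors without correlations, we find
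\begin{equation}
\kappa\simeq-0.1\pm0.2,\qquad \pF=0.55\ {\rm GeV},\qquad \epsilon=0.44\ {\rm GeV},\qquad a=3.2.
\end{equation}
The fit refers to finite $m_b$ and a cutoff of 1 GeV, so this estimate is only indicative. It is compatible with the boundary $\kappa=0$. At the boundary $\epsilon$ is the $P$-wave excitation energy, which is measured to be 0.42 GeV for the narrow doublet. One also has $\mu_G^2=\frac32\epsilon^2=0.29$ GeV$^2$ there, to be compared with $0.29(5)$ GeV$^2$ from the fit and $0.36$ GeV$^2$ from the $B^*$--$B$ splitting.

The point $a=x_0=3$ with the cut $E_0=2.3$ GeV of Ref.~\cite{hkn} corresponds to $\Lb=\delta=0.68$ GeV and $\pF=0.555$ GeV, close to the fitted values. With $\Delta=0.135$ GeV, (\ref{spec}) gives the following ranges for $|V_{ub}/V_{cb}|$ at leading power, in units of its value at $\kappa=0$.
\begin{center}
\begin{tabular}{cccc}
\hline
$\kappa$ & $d_*$ & from (\ref{spec}) & from positivity and (\ref{mom}) alone\\
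\hline
0.05 & 0.157 & 0.955 -- 1.052 & 0.881 -- 1.347\\
0.10 & 0.294 & 0.940 -- 1.073 & 0.881 -- 1.355\\
0.20 & 0.523 & 0.921 -- 1.103 & 0.881 -- 1.371\\
\hline
\end{tabular}
\end{center}
The values in the last column are reached by explicit distributions given in the Appendix. That range stays wide as $\kappa\to0$, while ours shrinks to a point.

We can now compare with the ACCMM model. For $\delta=\Lb$, (\ref{R0}) becomes $R_0=\Lb\,a^ae^{-a}/\Gamma(a+1)$. At $\Lb=0.68$ GeV this gives $R_0/\Lb=0.125$, $0.195$ and $0.224$ for $\pF=0.304$, $0.481$ and $0.555$ GeV. At fixed $m_b$, a larger $\pF$ thus lowers $|V_{ub}/V_{cb}|$ at leading power. The opposite trend in Ref.~\cite{hkn} arises because in the ACCMM model $\pF$ also sets the mean $b$-quark mass, as explained in Ref.~\cite{roman}. For a massless spectator that model gives $S\propto\exp(-\omega^2/4\pF^2)$. Its moments yield $\kappa=(4-\pi)/(\pi-2)^2-1=-0.34$, which violates (\ref{kappa}) for every $\pF$.

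The correction (\ref{R1}) is large, as expected \cite{sub}. For $a=3$, $\Lb=0.68$ GeV and $m_b=4.6$ GeV we get $R_1/(m_bR_0)=-0.21$ at $E_0=2.0$ GeV and $-0.66$ at $E_0=2.3$ GeV. At the higher cut, terms beyond (\ref{width}) cannot be neglected in a comparison with data.

\sect{3. Calculation of the shape functions for $\kappa=0$}

We use the operator description of the light cloud which underlies the sum rules \cite{sv,cp,lor}. Removing a static quark at the origin from a hadron leaves a state of the light fields with an open colour index. The covariant derivative acts on the space of these states as
\begin{equation}
iD^\mu=\Lb v^\mu-P^\mu,\qquad P^\mu=(H,{\bf P}),\qquad v^\mu=(1,{\bf 0}).
\end{equation}
The components of $P^\mu$ do not commute, and we assume nothing about their commutators. We use two properties.

(i) The Lorentz group and parity act unitarily, and $P^\mu$ is a Hermitian four-vector. Besides the usual commutators with the angular momentum ${\bf J}$, the boosts obey
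\begin{equation}
[K_i,H]=iP_i,\qquad[K_i,P_j]=i\delta_{ij}H,\qquad[K_i,K_j]=-ie_{ijk}J_k .
\label{lorentz}
\end{equation}

(ii) In the flavour sector of the $B$-meson, the lowest eigenvalue of $H$ is $\Lb$. It belongs to one spin-$\frac12$ doublet $\psi_\pm$ of definite parity, and the rest of the spectrum of $E\equiv H-\Lb$ lies in $[\Delta,\infty)$ with $\Delta>0$.

As usual we take $\psi_\pm$ to lie in a common invariant domain on which these operators are essentially self-adjoint. The perturbative tails of the sum rules are absent here, and this is what we mean by zeroth order in $\alpha_s$. The $B$-meson state $\Psi$ is the singlet of $\psi_\pm$ and the heavy quark spin $\boldsymbol\sigma/2$. Below, $\psi$ denotes either member of the doublet.

The shape function is the spectral density in $\psi$ of
\begin{equation}
X=n\cdot P=H-P_3,\qquad n=(1,0,0,1).
\end{equation}
This operator is non-negative, since it is the limit of $2e^{-\eta}e^{i\eta K_3}He^{-i\eta K_3}$ for $\eta\to\infty$.

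Let us first recover the sum rules. From (\ref{lorentz}),
\begin{equation}
P_i\psi=iEK_i\psi .
\label{PK}
\end{equation}
By parity $K_3\psi$ is orthogonal to the ground states. Its spectral measure $d\mu(E)$ is therefore supported in $[\Delta,\infty)$, and the moments $I_k=\int E^kd\mu$ are
\begin{equation}
I_1=\frac{\Lb}{2},\qquad I_2=\langle P_3^2\rangle=\frac{\mu_\pi^2}{3},\qquad I_3=\langle P_3EP_3\rangle=\frac{\rho_D^3}{3}.
\end{equation}
The first is Voloshin's sum rule, $2I_1=-i\langle[K_3,P_3]\rangle$. Since $(X-\Lb)\psi=-P_3\psi$ and odd powers of $P_3$ average to zero, (\ref{mom}) follows as well. In the notation (\ref{par}), $\epsilon=I_2/I_1$ and $I_2=a\theta^2$, and
\begin{equation}
\int E\,(E-\epsilon)^2\,d\mu=\epsilon I_2\,\kappa .
\label{var}
\end{equation}
This gives (\ref{kappa}).

We next define the vector
\begin{equation}
r=(P_3-i\epsilon K_3)\psi=i(E-\epsilon)K_3\psi .
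\label{r}
\end{equation}
A boost rescales $X$, $e^{i\eta K_3}Xe^{-i\eta K_3}=e^\eta X$. Put $x=X/\theta$, and let $f$ be continuously differentiable with $f$ and $xf'$ bounded. Differentiating $\langle e^{i\eta K_3}f(x)e^{-i\eta K_3}\rangle=\langle f(e^\eta x)\rangle$ at $\eta=0$ gives $2\,{\rm Re}\langle-iK_3\psi|f\psi\rangle=\langle xf'\rangle$. Together with $P_3\psi=(\Lb-X)\psi$ this yields, for any $\kappa$,
\begin{equation}
\bigl\langle xf'(x)+(a-x)f(x)\bigr\rangle=\frac1\theta\,{\rm Re}\,\langle r|f(x)\psi\rangle .
\label{stein}
\end{equation}

Now let $\kappa=0$. By (\ref{var}) the measure $\mu$ is concentrated at $E=\epsilon$, so $r=0$. By rotational invariance,
\begin{equation}
P_i\psi_\pm=i\epsilon K_i\psi_\pm,\qquad EP_i\psi_\pm=\epsilon P_i\psi_\pm .
\label{sat}
\end{equation}
Let ${\cal V}$ be the space spanned by polynomials in ${\bf J}$ and ${\bf K}$ applied to $\psi_\pm$. If $P^\mu$ acts on such a vector, we commute it to the right with (\ref{lorentz}) and then use (\ref{sat}) or $H\psi=\Lb\psi$. Hence ${\cal V}$ is invariant under $P^\mu$. Consider the operators
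\begin{equation}
{\cal E}_i=[H,P_i]-i\epsilon^2K_i,\qquad
{\cal B}_k=\tfrac12e_{kij}[P_i,P_j]+i\epsilon^2J_k .
\end{equation}
From (\ref{sat}) we have $[H,P_i]\psi=i\epsilon^2K_i\psi$ and
\begin{equation}
P_iP_j\psi=i\epsilon\,(K_jP_i-i\delta_{ij}H)\psi=(-\epsilon^2K_jK_i+\epsilon\Lb\,\delta_{ij})\psi .
\end{equation}
The antisymmetric part is $[P_i,P_j]\psi=\epsilon^2[K_i,K_j]\psi$. So all six operators ${\cal E}_i,{\cal B}_k$ annihilate $\psi_\pm$. They are vectors under rotations, and (\ref{lorentz}) gives
\begin{equation}
[K_j,{\cal E}_i]=ie_{jik}{\cal B}_k,\qquad[K_j,{\cal B}_k]=ie_{kjl}{\cal E}_l .
\end{equation}
By induction on the degree of the polynomial, they annihilate all of ${\cal V}$. We conclude that on ${\cal V}$
\begin{equation}
[H,P_i]=i\epsilon^2K_i,\qquad[P_i,P_j]=-i\epsilon^2e_{ijk}J_k .
\label{ads}
\end{equation}
In other words, the gluon field strength at the heavy quark acts as a multiple of the Lorentz generator.

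Equations (\ref{lorentz}) and (\ref{ads}) are the relations of $so(3,2)$. The operators $A_i^\pm=P_i\pm i\epsilon K_i$ change $H$ by $\pm\epsilon$ and satisfy
\begin{equation}
A_i^-\psi_\pm=0,\qquad[A_i^-,A_j^+]=2\epsilon\,\delta_{ij}H-2i\epsilon^2e_{ijk}J_k .
\end{equation}
Any product of the $P^\mu=\Lb v^\mu-iD^\mu$ can be evaluated between ground states by moving the $A^-$ to the right. The result depends only on $\Lb$ and $\epsilon$, which proves the first statement of (A). In particular
\begin{equation}
(\boldsymbol\sigma\cdot{\bf P})^2={\bf P}^2+\epsilon^2\,\boldsymbol\sigma\cdot{\bf J},\qquad
\boldsymbol\sigma\cdot{\bf J}\,\Psi=-\tfrac32\Psi .
\label{pauli}
\end{equation}
Thus $\mu_G^2=\frac32\epsilon^2=2\mu_\pi^2/a$, and positivity of the left-hand side gives $a\ge2$. The space ${\cal V}$ carries the lowest weight representation with energy $a/2$ and spin $\frac12$. It exists as a unitary representation for every $a\ge2$ \cite{evans}, so our conditions are consistent. The BPS limit $a=2$ is Dirac's spinor singleton \cite{dirac}. The vectors of ${\cal V}$ are analytic, so we may exponentiate the commutation relations.

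Let us turn to the shape functions. We write $\tilde S(z)=\int d\omega\,e^{-z\omega}S(\omega)$, and likewise for the others. In operator form the definitions of Ref.~\cite{bnp} read
\begin{align}
\tilde t&=-i\,\langle\Psi|e^{-zX}(\sigma_1P_2-\sigma_2P_1)|\Psi\rangle,
\nonumber\\
\tilde u&=-\int_0^zdz_1\,\langle\Psi|e^{-z_1X}(P_1^2+P_2^2)\,e^{-(z-z_1)X}|\Psi\rangle,
\nonumber\\
\tilde v&=-\int_0^zdz_1\,\langle\Psi|e^{-z_1X}\,i\sigma_3[P_1,P_2]\,e^{-(z-z_1)X}|\Psi\rangle,
\nonumber\\
\tilde s&=-{\rm Re}\,\langle\Psi|e^{-zX}E^{-1}\Pi\,(\boldsymbol\sigma\cdot{\bf P})^2|\Psi\rangle\qquad(z\ {\rm real}),
\label{defs}
\end{align}
where $\Pi$ removes the ground states. The first moments of $t,u,v$ are $\mu_G^2/3$, $2\mu_\pi^2/3$ and $-\mu_G^2/3$. They agree with Eq.~(44) of Ref.~\cite{bnp}, whose variable is $k=M_B-m_b-\omega$. The function $s$ describes the change of the state under the perturbation $(\boldsymbol\sigma\cdot{\bf P})^2/2m_b$. The accompanying change of the meson mass is included in our variable $\omega$.

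Put $\zeta=\theta z$ and $q=1+\zeta$. Taking $f=e^{-\zeta x}$ and $r=0$ in (\ref{stein}) gives $q\,d\tilde S/d\zeta=-a\tilde S$, so that
\begin{equation}
\tilde S=q^{-a}.
\end{equation}
This is the Gamma distribution, familiar from the coherent states of the affine group \cite{ak}.

For the other functions we use $N=K_1+J_2$. By (\ref{lorentz}) and (\ref{ads}),
\begin{equation}
[N,X]=0,\qquad[N,P_1]=iX,\qquad[X,P_1]=i\epsilon^2N .
\end{equation}
Hence $P_1e^{-zX}=e^{-zX}(P_1+i\epsilon^2zN)$, and with (\ref{sat})
\begin{equation}
P_1e^{-zX}\psi=i\epsilon\,e^{-zX}\bigl[(1+\epsilon z)N-J_2\bigr]\psi .
\label{key}
\end{equation}
Let $n_k=\langle N^ke^{-zX}\rangle$, regarded as a $2\times2$ matrix in the doublet, and let $j_i$ be the spin-$\frac12$ matrices. Since $J_3$ commutes with $X$, $n_0=q^{-a}$ is a multiple of the unit matrix. We evaluate $\langle P_1e^{-zX}\rangle$ once with (\ref{key}) and once with the adjoint of (\ref{sat}). We treat $\langle[N,P_1]e^{-zX}\rangle=i\Lb q^{-a-1}$ in the same way. This gives
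\begin{equation}
2q\,n_1=2j_2n_0,\qquad 2q\,n_2-n_1j_2-j_2n_1=\frac a2\,q^{-a-1},
\end{equation}
with the solution $n_1=j_2\,q^{-a-1}$, $n_2=\frac14(a+1)\,q^{-a-2}$. From (\ref{key}) and its adjoint we then get, for $z=z_1+z_2$,
\begin{align}
\langle e^{-zX}P_1\rangle&=-i\epsilon\,j_2\,\zeta\,q^{-a-1},
\label{one}\\
\langle e^{-z_1X}P_1^2\,e^{-z_2X}\rangle&=\theta^2q^{-a}\Bigl[(a+1)\frac{(1+\epsilon z_1)(1+\epsilon z_2)}{q^2}-1\Bigr].
\label{two}
\end{align}
The same relations hold for $P_2$ with $j_2\to-j_1$.

On $\Psi$ we have $\sigma_iJ_i=-\frac12$ for each $i$. So (\ref{one}) gives $\tilde t$. In $\tilde v$ the operator $i\sigma_3[P_1,P_2]=\epsilon^2\sigma_3J_3$ commutes with $X$ and equals $-2\theta^2$ on $\Psi$. For $\tilde u$ we use (\ref{two}) and $\int_0^z(1+\epsilon z_1)(1+\epsilon z_2)\,dz_1=z(q^2-\zeta^2/3)$. The results are
\begin{align}
\tilde t&=-2\theta^2z\,q^{-a-1},\qquad\tilde v=2\theta^2z\,q^{-a},
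\nonumber\\
\tilde u&=-2\theta^2z\Bigl[a\,q^{-a}-\frac{a+1}{3}\,\zeta^2q^{-a-2}\Bigr].
\label{tuv}
\end{align}

Finally, by (\ref{pauli}), $\Pi(\boldsymbol\sigma\cdot{\bf P})^2\Psi=({\bf P}^2-\mu_\pi^2)\Psi$. This vector equals $\frac14{\bf A}^+\!\cdot{\bf A}^+\Psi$, so it has $E=2\epsilon$. From (\ref{sat}), $P_3^2\psi=(\Lb+\epsilon-X)(\Lb-X)\psi$. With this and (\ref{two}) we obtain
\begin{align}
\langle e^{-zX}P_3^2\rangle&=a\theta^2q^{-a}\bigl[1+(a+1)\zeta^2/q^2\bigr],
\nonumber\\
\langle e^{-zX}(P_1^2+P_2^2)\rangle&=2\theta^2q^{-a}\bigl[a-(a+1)\zeta^2/q^2\bigr].
\end{align}
Adding the two, subtracting $\mu_\pi^2\tilde S=3a\theta^2q^{-a}$ and dividing by $-2\epsilon$, we find
\begin{equation}
\tilde s=-\frac\theta4\,(a+1)(a-2)\,\zeta^2q^{-a-2}.
\label{s}
\end{equation}
As a check, $\tilde s$ vanishes at $a=2$. It must do so, because $\boldsymbol\sigma\cdot{\bf P}\,\Psi=0$ in the BPS limit.

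The transforms of $(\Lb-\omega)S$ and $\omega^2S$ are $a\theta^2zq^{-a-1}$ and $a(a+1)\theta^2q^{-a-2}$. So (\ref{tuv}) and (\ref{s}) are equivalent to (\ref{sf}). The functions $t$ and $v$ turn out to have simple forms of the kind used as trial functions \cite{bnp,blnp}. The term $(\omega^2S)'''$ in $u$ and the whole of $s$ have vanishing norm and first moment, and could not have been inferred from those constraints.

Let us write $[y]=\int_0^\delta(\delta-\omega)\,y\,d\omega$, and take $\Phi$ and $g$ at $x_0$. Integration of (\ref{sf}) gives $[S]=\theta F$ and
\begin{align}
[(\Lb-\omega)S]&=a\theta^2(\Phi-g),\qquad[t]=-2\theta^2(\Phi-g),\qquad[v]=2\theta^2\Phi,
\nonumber\\
[u]&=-2a\theta^2\Phi+\tfrac23\theta^2(a+1-x_0)g,\qquad[s]=-\tfrac14\theta^2(a-2)x_0g .
\end{align}
Inserting these into (\ref{width}) we obtain (\ref{R0}) and (\ref{R1}), which completes the proof of (A).

\sect{4. Calculation of the error for $\kappa>0$}

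For $\kappa>0$ the vector $r$ of (\ref{r}) no longer vanishes, but it is small. Its norm is
\begin{equation}
\|r\|^2=\epsilon^2I_0-I_2=a\theta^2d,\qquad d\equiv\frac{I_0I_2}{I_1^2}-1 .
\end{equation}
The Schwarz inequality for the positive measure $(E-\Delta)\,d\mu$ reads $(I_2-\Delta I_1)^2\le(I_1-\Delta I_0)(I_3-\Delta I_2)$. We insert $I_0=(1+d)I_1/\epsilon$, $I_2=\epsilon I_1$ and $I_3=(1+\kappa)\epsilon^2I_1$, and get
\begin{equation}
(\epsilon-\Delta)^2\le(\epsilon-\Delta-\Delta d)(\epsilon-\Delta+\epsilon\kappa).
\end{equation}
Since $\epsilon\ge\Delta$, this is $d\le d_*$.

The vector $r$ is orthogonal to $\psi$ by parity. It is also orthogonal to $P_3\psi$, because $\langle r|P_3\psi\rangle=I_2-\epsilon I_1=0$. So on the right-hand side of (\ref{stein}) we may subtract any linear function from $f$:
\begin{equation}
\bigl|\langle xf'+(a-x)f\rangle\bigr|\le\sqrt{a\,d_*}\ \bigl\langle(f-c_0-c_1x)^2\bigr\rangle^{1/2}.
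\label{main}
\end{equation}
The left-hand side contains the Stein operator of the Gamma distribution, and we proceed as in Stein's method \cite{stein}. We solve
\begin{equation}
xf'+(a-x)f=(x_0-x)_+-F ,
\label{ode}
\end{equation}
where $y_+=\max(y,0)$. Then the left-hand side of (\ref{main}) is $|R_0/\theta-F|$. As $F=\int(x_0-x)_+\gamma\,dx$, there is a bounded solution,
\begin{equation}
f(x)=
\begin{cases}
1-(F+a-x_0)\displaystyle\sum_{k\ge0}\frac{x^k}{a(a+1)\cdots(a+k)}, & x\le x_0,\\[4mm]
F\,\dfrac{1-\Phi(x)}{x\gamma(x)}=F\displaystyle\int_0^\infty(1+y)^{a-1}e^{-xy}\,dy, & x\ge x_0 .
\end{cases}
\label{f}
\end{equation}
It is continuously differentiable, and $xf'$ is bounded.

The coefficient $F+a-x_0=\int(x-x_0)_+\gamma\,dx$ is positive. Hence $f$ is decreasing, concave for $x<x_0$ and convex for $x>x_0$. Its slope lies in $[-L,0]$, where by (\ref{ode})
\begin{equation}
L=-f'(x_0)=\frac{F+(a-x_0)f(x_0)}{x_0}.
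\end{equation}
The function $f+Lx/2$ therefore has Lipschitz constant $L/2$. Its variance is at most $L^2/4$ times the variance $a$ of $x$. Then (\ref{main}) gives $|R_0/\theta-F|\le\frac12aL\sqrt{d_*}$, which is (\ref{gen}).

For $a=x_0=3$ we can do better by using the third moment. Here $F=\frac{27}{2}e^{-3}=0.672125$. We show in the Appendix that
\begin{equation}
G(x)\equiv50f(x)-36.5+5x\quad{\rm satisfies}\quad G^2\le9+x(x-4)^2\quad{\rm for\ all\ }x\ge0 .
\label{maj}
\end{equation}
From (\ref{mom}) we have $\langle x\rangle=3$, $\langle x^2\rangle=12$ and $\langle x^3\rangle=60+6\kappa$, so $\langle G^2\rangle\le21+6\kappa$. Now (\ref{main}) gives
\begin{equation}
|R_0/\theta-F|\le0.06\sqrt{(7+2\kappa)\,d_*}.
\end{equation}
Since $0.06/F<0.09$, we obtain (\ref{spec}), and (B) is proved.

\sect{5. Conclusion}

We studied the dependence of $|V_{ub}/V_{cb}|$ on $\pF$ without choosing a potential, a trial wave function or a form for the shape function. The freedom left by $\Lb$ and $\pF$ is governed by the measurable number $\kappa$. At $\kappa=0$ Lorentz invariance leaves no freedom: the Fermi motion is described by a representation of $so(3,2)$, and the leading and subleading shape functions are given by (\ref{sf}). For $\kappa>0$ the leading term of the end-point width obeys (\ref{gen}) and (\ref{spec}). A more precise value of $\Lb\rho_D^3/\mu_\pi^4$ from $b\to c$ moments therefore restricts the form of the $b\to u$ spectrum directly.

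Our results have two limitations. They hold at zeroth order in $\alpha_s$, so radiative corrections and four-quark operators are not included, and we do not quote a new value of $|V_{ub}|$. Also, $\kappa$ cannot be exactly zero in QCD, since the $B\pi$ continuum contributes to the sum rules. We have bounded the effect of this on $R_0$, but not on $R_1$. The subleading functions are proved only at $\kappa=0$.

\bigskip
\centerline{\bf Appendix}
\medskip

We first derive (\ref{width}). Let $q_\pm=q^0\pm|{\bf q}|$ for the lepton pair, and $k=q_+-m_b=M_B-m_b-\omega$. In Eq.~(39) of Ref.~\cite{bnp}, the tensor structure of free quark decay has the coefficient
\begin{equation}
W=\Bigl(1+\frac k{m_b}\Bigr)S+\frac{s+t}{m_b}+\frac{u-v}{m_b-q_-}.
\end{equation}
The two other structures have coefficients of order $1/m_b$. Their contractions with the lepton tensor are proportional to $n\cdot p_\nu=q_+(q_+-2E_l)/(q_+-q_-)$, so at the end-point they contribute at second order, up to logarithms. With $\Gamma_0=G_F^2|V_{ub}|^2m_b^5/192\pi^3$ we have
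\begin{equation}
\frac{d\Gamma}{dE_l}=\frac{24\Gamma_0}{m_b^5}\int_{2E_l}^{M_B}\!dq_+\int_0^{2E_l}\!dq_-\;q_+(2E_l-q_-)(q_++q_--2E_l)\,W .
\end{equation}
To first order, the $q_-$ integral of the weight is $\frac16m_b^4(1+4k/m_b)$, and the average of $1/(m_b-q_-)$ is $3/m_b$. Therefore
\begin{equation}
\frac{d\Gamma}{dE_l}=\frac{4\Gamma_0}{m_b}\int_0^{M_B-2E_l}\!d\omega\Bigl[S+\frac{5(\Lb-\omega)S+s+t+3u-3v}{m_b}\Bigr],
\end{equation}
and integration over $E_l$ gives (\ref{width}). As a check we expand in moments, using $M_B=m_b+\Lb+(\mu_\pi^2-\mu_G^2)/2m_b$. With $y=2E_l/m_b$, this reproduces the known term $(\mu_\pi^2-11\mu_G^2)\,\delta(1-y)/3m_b^2$ of $\Gamma_0^{-1}d\Gamma/dy$ \cite{mw}.

Next we prove (\ref{maj}). Put $Q=9+x(x-4)^2$, so that $Q\ge9$, and note that $50F=33.6063$. On $[0,3]$, $G$ is concave with $G(0)>2.29$ and $G(3)>-0.35$. On $[3,\infty)$,
\begin{equation}
G=50F\Bigl(\frac1x+\frac2{x^2}+\frac2{x^3}\Bigr)-36.5+5x
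\end{equation}
is convex with $G(4)>-2.85$ and $0<G'(4)<0.02$. Hence $G>-3$ everywhere, and it remains to show $G\le\sqrt Q$. For $x\le3$, four terms of the series in (\ref{f}) give
\begin{equation}
G\le G_+\equiv2.3+2.2x-0.56x^2-0.09x^3 .
\end{equation}
We go through the intervals in turn.
\begin{itemize}
\item On $[0,\frac34]$, $Q-(2.3+2.2x)^2=3.71+5.88x-12.84x^2+x^3$ is concave and positive at both ends.
\item On $[\frac34,2]$, $G_+<4.04$, while $Q$ is concave and exceeds $16.9$ at both ends.
\item On $[2,3]$, $G_+$ and $Q$ decrease. We have $G_+(2)^2=3.74^2<Q(2.5)=14.625$ and $G_+(2.5)<3$.
\item On $[3,6]$, $G<3$ by convexity, because $G(3)<0$ and $G(6)<1.28$.
\item On $[6,11]$ we use $\sqrt Q>(x-4)\sqrt x\ge15+\frac{23}{6}(x-9)$, the last line being a tangent of a convex function. It lies above $G(6)$ and above $G(11)<22.17$, and hence above $G$.
\item For $x\ge11$, $G<5x-32.8$. The minimum of $(x-4)\sqrt x-5x$ is at $\sqrt x=(5+\sqrt{37})/3$ and exceeds $-32.6$.
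\end{itemize}

Finally we give the distributions used in the last column of the table. Let $c=8+2\kappa$, and put the weight $1/c$ at $x=0$, the weight $3/[c(c-3)]$ at $x=c$, and the rest at $x=3$. This distribution has the required three moments and gives $R_0/\theta=3/c$. Equal weights at $3\pm\sqrt3$ give $R_0/\theta=\sqrt3/2$ with the required mean and variance. Their third moment is brought to the required value by an arbitrarily small weight at large $x$.

\end{document}
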